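# Covering with turn costs: APX-hardness, the threshold 4ω/3, and 5/2-approximate tours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fekete and Krupke proved that minimum-turn cycle cover in grid graphs is NP-hard. They also gave a 2ω-approximation for the more general semi-quadratic cycle cover problem with ω orientations per point. We strengthen both theorems. Minimum-turn cycle covers and tours in grid graphs are NP-hard to approximate within an explicit constant. Semi-quadratic cycle cover has a 4ω/3-approximation, and under the Unique Games Conjecture this factor is optimal for every ω ≥ 2. We also improve the factor for minimum-turn tours in grid graphs from 15/4, due to Arkin et al., to 5/2.

## 1. Problems and results

### Grid graphs

A *grid graph* G is a finite connected induced subgraph of ℤ² with at least two vertices, called *pixels*. It is given by its list of pixels. A *cycle* is a closed walk of positive length, which may repeat pixels and edges. A 90° turn costs 1 and a U-turn costs 2.

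A *cycle cover* is a family of cycles that together visit every pixel. A *tour* is a cycle cover consisting of one cycle. The minimum costs are denoted cc(G) ≤ tour(G).

### Semi-quadratic cycle cover

This problem, SQCC, was introduced in [FK]. Each point p of a finite set P has its own nonempty set O_p of at most ω *strips*. A strip has two *ends*, $v$ and $\bar v$. Nonnegative symmetric costs are given on all pairs of ends, including loops, and satisfy

$$c(uv)\le c(uw)+c(\bar w v)\qquad\text{for all ends }u,v,w. \tag{1}$$

A solution selects one strip per point and a perfect matching of the selected ends. The two ends of a strip may be matched to each other. The goal is to minimize the cost of the matching. In the *penalty* version, a point p may instead be skipped at a given price q_p ∈ [0,∞].

A *geometric instance* consists of a connected graph drawn with straight edges in ℝ^d, a subset P of its vertices, and at most ω allowed axes at each p ∈ P. Grids and visibility graphs are examples. A walk may rotate in place at vertices, and costs λ·(length) + κ·(total rotation angle), where λ, κ ≥ 0. It covers p if at some moment it is at p and heads along an allowed axis. As in [FK], arithmetic on lengths and angles is treated as exact.

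Geometric cycle cover is a case of SQCC [FK]. The strips are the allowed axes, and their ends are the two headings. The cost c(uv) is that of a cheapest positive-length walk from state $u$ to state $\bar v$. The square grid has ω = 2.

### New results

**Theorem 1.** It is NP-hard to approximate cc(G), and also tour(G), within a factor 1.0001.

**Theorem 2.**

(a) SQCC, with or without penalties, has a deterministic polynomial-time 4ω/3-approximation.

(b) Assume the Unique Games Conjecture. For every fixed ω ≥ 2 and ε > 0, it is NP-hard to approximate SQCC within 4ω/3 − ε, even without penalties.

**Corollary 3.** In geometric instances, a cheapest single cycle covering P can be approximated within 7ω/3 + 3/2 in polynomial time.

**Theorem 4.** Minimum-turn tours in grid graphs have a polynomial-time 5/2-approximation.

For ω = 1, SQCC is minimum-cost perfect matching, so Theorem 2 covers all remaining values of ω. A proof of the Unique Games Conjecture was announced in September 2026 [O]. Given that result, Theorem 2(b) is unconditional. Nothing else in this paper depends on it.

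The table compares these results with the best earlier ones that I know of.

| Problem | Previous | This paper |
|---|---|---|
| Grid cycle cover, hardness | NP-hard [FK] | no PTAS unless P = NP |
| Grid tour, hardness | NP-hard [A+] | no PTAS unless P = NP |
| SQCC, with or without penalties | 2ω [FK] | 4ω/3, with a matching lower bound |
| Square grid, subset or penalty cycle cover | 4 [FK] | 8/3 |
| Geometric and subset tours | 4ω + 2 [FK] | 7ω/3 + 3/2 |
| Grid tour | 15/4 [A+] | 5/2 |

The lower bound in Theorem 2(b) concerns general SQCC and is not claimed for geometric instances. Also, [A+] state a factor 5/2 for cc(G), that is, for full coverage with pure turn cost. I do not improve that factor.

## 2. Turns as edges of a bipartite graph

A *run* of G is a maximal horizontal or vertical sequence of consecutive pixels, possibly a single pixel. The *run graph* B has the horizontal and vertical runs as its vertices. Each pixel is an edge of B, joining the two runs that contain it. The graph B is bipartite and connected.

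A multiset T of pixels is thus a multiset of edges of B. Call T *even* if every run contains an even number of its elements. Call T *connected* if these edges form a connected subgraph of B.

**Lemma 5.**

(a) List the pixels at which a cycle turns, in order, listing each U-turn twice. This list is the edge sequence of a closed walk in B, and its length is the cost of the cycle. The walk visits every run along which the cycle moves. In particular, the turns of a cycle cover form an even multiset.

(b) Let T be even and connected, with at least two distinct pixels. In polynomial time one can find a cycle of cost at most |T| that visits, on every run, all pixels from the first to the last element of T on that run.

*Proof.* (a) Between consecutive turns the cycle moves along one run. Between the two copies of a U-turn, insert the perpendicular run through that pixel. Horizontal and vertical runs now alternate, and consecutive runs meet in the listed pixel.

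(b) On every run, pair up the elements of T so that the first is paired with the last. These pairings split T into closed trails in B.

If there are several trails, then by connectivity two of them have pairs {a,b} and {c,d} on a common run, with a ≤ b and c ≤ d. Replace these pairs by {a,d} and {c,b}. This merges the two trails. No coverage is lost: a pixel x ∈ [a,b] lies in [a,d] if x ≤ d, and in [c,b] otherwise. The case x ∈ [c,d] is symmetric.

Repeat until one trail remains, and walk straight between its consecutive pixels. The moves alternate between horizontal and vertical, though some may have length zero. Consider two successive moves of positive length. If they are perpendicular, the turn costs 1 and at least one element of T separates them. If they are parallel, it costs at most 2 and at least two elements of T separate them. Hence the total cost is at most |T|. ∎

## 3. Proof of Theorem 1

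We use the following result of Karpinski, Lampis and Schmied.

**Fact A** [KLS, Theorem 3]. Consider systems over GF(2) with 21m equations x+y=0, 9m equations x+y=1 and m equations x+y+z=0, in which every variable occurs in exactly three equations. Let u be the minimum number of violated equations. For every small ε > 0, it is NP-hard to distinguish u ≤ εm from u ≥ (1/2−ε)m.

Such a system has n = 21m variables. We construct a grid graph G and a number K ≤ 1288m with

$$K+\tfrac27u\ \le\ \mathrm{cc}(G)\ \le\ \mathrm{tour}(G)\ \le\ K+4u. \tag{2}$$

The ratio between the two cases of Fact A is then at least

$$\frac{1288+(1-2\varepsilon)/7}{1288+4\varepsilon}.$$

As ε → 0 this tends to 1 + 1/9016 > 1.0001, which proves the theorem.

The idea of encoding a choice in one pixel surrounded by forced corridors comes from [FK].

### Construction

Write every equation twice, and call the copies *columns* j = 1,…,62m. Each variable now occurs in six columns. Let L = O(m) be a sufficiently large even integer. We place segments called *rails*, and also some *special pixels*.

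* Column j has two vertical rails, on x = jL and x = jL+2. They extend from below y = 0 to above y = nL+6.
* Variable i, occurring in columns j₁ < … < j₆, has six horizontal rails. Each of the lines y = iL and y = iL+6 carries one rail, which crosses all columns. Each of the lines y = iL+2 and y = iL+4 carries two disjoint rails. The left one crosses columns j₁, j₂, j₃, and the right one crosses columns j₄, j₅, j₆.
* Variable i has six special pixels, its *switches*: $(j_kL+1,\ iL+2k-1)$ and $(j_{k+3}L+1,\ iL+2k-1)$ for k = 1,2,3.
* Each column j with right-hand side 1 has one more special pixel, the *constant* (jL+1, 1).

Each switch lies directly between two rails of its variable. If we view the switches as edges between these rails, each variable forms a 6-cycle. There are 6·21m + 2·62m = 250m rails and 126m + 18m = 144m special pixels.

Next we join the rails into one closed curve. Give all rail endpoints even coordinates. The *private line* of an endpoint is the line through it perpendicular to its rail. Since L is large, we may choose the endpoints so that the private lines are distinct, contain no rail, and differ from y = 0 and y = 2.

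Orient the rails and order them cyclically. Join the end of each rail to the start of the next as follows.

* If the two rails are perpendicular, follow the two private lines to their intersection.
* If they are parallel, follow the two private lines and connect them along a previously unused line with even coordinate, other than y = 0 or y = 2.

The result is a closed rectilinear curve Γ, which may cross itself. It has at most 4·250m corners, all with even coordinates. The rails are among its sides, and collinear sides are disjoint.

Let G be induced by the lattice points of Γ together with the special pixels. It is connected and has polynomial size. Put

$$K=\#\text{corners}+2\cdot\#\text{special pixels}\le 1288m .$$

The *cross* of a special pixel consists of that pixel and its neighbours in G. Its *horizontal pair* consists of the left and right neighbours. A switch also has a *vertical pair*, whereas a constant has no vertical neighbours. We need two properties.

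**(P1)** *A corner of Γ has exactly two neighbours in G, one on each of its two sides. Hence every side is a run, and every run contains zero or two corners.*

Indeed, a horizontal neighbour of a corner has odd x and even y, so it lies on a horizontal side. That side has even endpoints, so it contains the corner. Since collinear sides are disjoint, it is the corner's own side. The vertical case is the same.

**(P2)** *The crosses are pairwise disjoint and contain no corners. Both runs through a special pixel lie inside its cross. A cross meets only rails of its own column and, for a switch, of its own variable.*

This holds because the special pixels are exactly the pixels with two odd coordinates, and no two of them are within distance 2 of each other.

### The upper bound in (2)

Take an assignment that violates u equations, and hence 2u columns. Let T consist of:

* all corners;
* the horizontal pair of every constant, and of every switch whose variable is 1;
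* the vertical pair of every switch whose variable is 0;
* for every violated column, one additional copy of the horizontal pair of one of its switches.

Then |T| = K + 4u. We check that T is even. The corners are even by (P1). A run through a special pixel receives whole pairs. A horizontal rail receives a pixel from both of its switches or from neither. A vertical rail receives one pixel per horizontal pair in its column, and the number of these pairs is even by construction. No other run receives a pixel of a pair.

The corners form a closed walk in B through all sides of Γ, and every other element of T lies on a side. So T is connected. Lemma 5(b) gives a cycle of cost at most K + 4u that visits all sides and all special pixels.

### The lower bound in (2)

Take a cycle cover of cost K + E, and let T be its multiset of turns. By (P1), T contains every corner. Remove one copy of each corner to obtain T′. This multiset is still even.

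Every special pixel p lies on a maximal straight piece of a cycle. By (P2), the two endpoints of this piece are distinct elements of T′ in the cross of p, on a common run through p.

Call a cross *tight* if it contains exactly two elements of T′. In a tight cross neither element is p, since otherwise the other run through p would contain exactly one element of T′. So the two elements form the horizontal pair or the vertical pair.

A *defect* is a non-tight cross, or an element of T′ outside all crosses. There are at most E defects. Call a variable or column *spoiled* if a defect meets one of its rails. Each defect spoils at most one variable and at most one column.

Consider an unspoiled variable. All elements of T′ on its rails come from vertical pairs of its switches. Each rail contains an even number of them, so the two switches at that rail use the same kind of pair. Going around the 6-cycle, all six switches agree. Set the variable to 1 if they use horizontal pairs, and to 0 otherwise. Set spoiled variables arbitrarily.

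In an unspoiled column, evenness on its left rail says that the number of horizontal pairs is even. A constant, if present, contributes one such pair. Thus the equation holds provided that its variables are unspoiled.

A violated equation therefore contains a spoiled variable or has both of its columns spoiled. Hence u ≤ 3E + E/2, that is, E ≥ 2u/7. ∎

## 4. The 4ω/3-approximation

As in [FK], we solve a linear program, select a strip of largest value at each point, and compute a matching. There are two changes. We add cut inequalities, of the kind that describe Seymour's cone of circuits [Se]. We also replace the doubling argument of [FK] by an odd-cut argument. Giving each edge a slack of 1/3 is a familiar device from work on 2-matchings; see [SWZ].

**Fact B** (Edmonds and Johnson; see [Sc, Chapter 36]). Let M be a {0,±1}-matrix with exactly two nonzero entries in each column. View its columns as the edges of a multigraph on its rows. For every integer vector b, the polyhedron

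$$\{z\ge0:\ Mz=b,\ \ z(\delta(U))\ge1\text{ for every set }U\text{ of rows with }b(U)\text{ odd}\}$$

is the convex hull of its integer points. Here δ(U) is the set of edges with exactly one endpoint in U.

### Proof of Theorem 2(a)

**Removing penalties.** For each strip $v\bar v$ of each point p, replace $c(v\bar v)$ by $\min\{c(v\bar v),q_p\}$. Skipping p is now represented by matching a strip of p to itself. Solutions translate in both directions without an increase in cost.

Inequality (1) is preserved. If $u=\bar w$ or $v=w$, its left side is one of the terms on its right. Otherwise its right side is unchanged and its left side has not increased. So we may assume that there are no penalties.

**The algorithm.** Form a multigraph on the ends with two kinds of edges. Each pair e of distinct ends is a *connection*, with a variable x_e ≥ 0. Each strip o is also an edge, with a variable y_o ≥ 0. Minimize c·x subject to

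$$
\begin{aligned}
\textstyle\sum_{o\in O_p}y_o&=1 &&\text{for every }p\in P,\\
x(\delta(v))&=y_o &&\text{for every strip $o$ and each end $v$ of }o,\\
x(\delta(U))+y(\delta(U))&\ge 2y_o &&\text{for every set $U$ of ends and every strip }o\in\delta(U).
\end{aligned}
$$

In any solution of SQCC, the selected strips and the matching form disjoint cycles. A cut that meets a cycle meets it at least twice. So the program is a relaxation. The last family of constraints can be separated by minimum-cut computations, so we can find an optimum (x,y) in polynomial time.

For each p select a strip with y_o ≥ 1/ω, and let D be the set of selected strips. Output a minimum-cost perfect matching of their ends.

**Analysis.** Put α = 4ω/3. Let b_v = 1 if v is an end of a strip in D, and b_v = 0 otherwise. Define

$$X_e=\alpha x_e,\qquad Z_o=\alpha y_o-\mathbf 1[o\in D].$$

These numbers are nonnegative, and Z_o ≥ 1/3 for o ∈ D. For each end v of each strip o,

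$$X(\delta(v))-Z_o=b_v. \tag{3}$$

This system has the form required in Fact B. Suppose b(U) is odd. Then the number k of strips of D in δ(U) is odd.

* If k ≥ 3, then Z(δ(U)) ≥ k/3 ≥ 1.
* If k = 1, the cut constraint for that strip gives X(δ(U)) + Z(δ(U)) ≥ 2α/ω − 1 = 5/3.

By Fact B, system (3) has a nonnegative integer solution (X′,Z′) with c·X′ ≤ α c·x.

Take X′_e copies of each connection e and Z′_o copies of each strip o. At every end, pair each incident strip copy with a different incident connection copy. By (3), exactly one connection copy remains unpaired at each end of D, and none remains unpaired elsewhere.

Following the pairings splits the copies into closed trails, which we discard, and open trails that join the ends of D in pairs. An open trail from u to v alternates between connections and strips, and begins and ends with a connection. By repeated use of (1), its connections cost at least c(uv) in total.

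The ends of D therefore have a perfect matching of cost at most c·X′ ≤ (4ω/3)·OPT. ∎

### Proof of Corollary 3

Let OPT now be the optimal cost of a single covering cycle. Theorem 2(a) gives k cycles of total cost C ≤ (4ω/3)·OPT. We may assume k ≥ 2. Every closed polygonal walk of positive length rotates by at least 2π, so kκπ ≤ C/2.

From each cycle choose as its representative the point of one of its selected strips. These k points are distinct. For distinct representatives p and q, let d(p,q) be κπ plus the cost of a cheapest walk from p to q with free initial and final headings.

Any change of heading costs at most κπ, so d is a metric. The optimal cycle yields a Hamiltonian cycle on the representatives of d-length at most OPT + kκπ. Christofides' algorithm [C] finds one of d-length at most (3/2)(OPT + kκπ).

Follow the walks of this Hamiltonian cycle, and insert each of the k cycles at its representative. Let a and b be the arriving and departing headings there, and let h be a heading of the inserted cycle at that point. Traversing the cycle forwards requires the extra rotation ∠(a,h) + ∠(h,b). Traversing it backwards requires ∠(a,−h) + ∠(−h,b).

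These two amounts sum to 2π, so one of them is at most π. The terms κπ in d pay for these rotations. The total cost is at most

$$C+\tfrac32\left(\mathrm{OPT}+\tfrac C2\right)\le\left(\tfrac{7\omega}3+\tfrac32\right)\mathrm{OPT}.\qquad∎$$

## 5. Proof of Theorem 2(b)

### 5.1 An intermediate problem

In *Triple Cover*, a ground set is partitioned into triples t, with positive weights w_t that sum to 1. A *constraint* is an ω-tuple of elements, with repetitions allowed. We seek a set H that contains an entry of every constraint and minimizes

$$\sum_t w_t\left\lceil |H\cap t|/2\right\rceil .$$

The optimum is at most 2.

**Lemma 6.** Triple Cover reduces in polynomial time to SQCC with ω strips per point and the same optimum.

*Proof.* For each triple t, take two hubs joined by three parallel edges of length w_t/2, one edge for each element of t. The points of the SQCC instance are the constraints. For each entry of each constraint, place a strip of that constraint at a new interior position of the entry's edge. The two ends of the strip are the two directions along the edge.

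Call a walk *legal* if it has positive length and reverses direction only at hubs. Let c(uv) be the minimum length of a legal walk that starts in state $u$ and finishes in state $\bar v$, truncated at 2. If there is no such walk, the cost is also 2. Reversing walks shows that c is symmetric. Concatenating walks proves (1), and truncation preserves it.

Suppose H is feasible. For each constraint select a strip on an edge of H. If |H∩t| = k, a closed walk with 2⌈k/2⌉ edge traversals covers these k edges. Cut the walk at one passage through each selected strip on them. This gives a matching of their ends of cost at most w_t⌈k/2⌉.

Conversely, take an SQCC solution of cost less than 2. Let H be the set of edges that carry selected strips, which is feasible. The matching expands into closed walks that reverse only at hubs. Each such walk consists of an even number of complete edge traversals, and every edge of H is traversed. So the length spent in triple t is at least w_t⌈|H∩t|/2⌉. ∎

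It now suffices to prove the following proposition, because the ratio of its two bounds tends to 4ω/3 as η → 0.

**Proposition 7.** Assume the Unique Games Conjecture. Fix ω ≥ 2 and a small rational η > 0. It is NP-hard to distinguish Triple Cover instances with optimum at most 3/(2ω) + 6η from those with optimum at least 2 − 6η.

The proof couples three copies of a hypergraph vertex cover reduction in the style of Khot and Regev [KR]. It follows the method of [KMTV] for turning integrality gaps of covering problems into hardness results.

### 5.2 Tools

A *unique game* is a bipartite multigraph with sides A and W, and a permutation π_e of [R] for each edge e. A labeling Λ: A∪W → [R] satisfies the edge e = ab, with a ∈ A and b ∈ W, if π_e(Λ(a)) = Λ(b).

**Fact C** [KR]. The Unique Games Conjecture implies the following. For each ζ > 0 there is an R such that it is NP-hard to distinguish these two cases, for games in which all vertices of W have the same degree.

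* YES: some labeling satisfies all edges at a set W′ ⊆ W with |W′| ≥ (1−ζ)|W|.
* NO: no labeling satisfies more than a ζ fraction of the edges.

For a function g on a product probability space, the *influence* Inf_ℓ(g) is the expected variance of g in coordinate ℓ when the other coordinates are fixed. It is a convex function of g.

**Fact D** (Mossel [M, Theorem 1.14 and Lemma 2.9]). Let Σ be finite, and let μ be a distribution on Σ^ω whose marginals all equal ν. Suppose its support is connected under changes of a single coordinate. For every δ > 0 there is a τ > 0, independent of R, with the following property. If g: Σ^R → [0,1] has mean at least δ and all influences at most τ under ν^R, then

$$\mathbb E_{(s^1,\dots,s^\omega)\sim\mu^R}\ \prod_{j=1}^{\omega} g(s^j)>0 .$$

### 5.3 Proof of Proposition 7

Let Σ consist of ∅, the three two-element subsets of {1,2,3}, and ⊤ = {1,2,3}. Let ν₀ give each two-element set probability 1/(2ω), and give ∅ the remaining probability. This is possible because ω ≥ 2. Each i ∈ {1,2,3} belongs to a ν₀-random set with probability exactly 1/ω.

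To *raise* a symbol means to replace it by ⊤ with probability η. Strings are raised independently in each coordinate. Let ν₁ be the distribution obtained by raising ν₀, and let ν₂ be obtained by raising ν₁.

**The instance.** Take a game from Fact C, with ζ ≤ η to be fixed below. For every b ∈ W and s ∈ Σ^R, create the triple

$$\{(b,s,1),(b,s,2),(b,s,3)\}$$

with weight $\nu_2^R(s)/|W|$.

Consider any i ∈ {1,2,3}, any a ∈ A, any edges $e_j=ab_j$ for j = 1,…,ω (not necessarily distinct), and any strings $s^1,\dots,s^\omega$. Create the constraint $((b_j,s^j,i))_{j=1}^{\omega}$ whenever

$$\text{for every }\ell\in[R]\text{ there is a }j\text{ with }\ i\in s^j_{\pi_{e_j}(\ell)}. \tag{4}$$

Since ω and R are constants, the instance has polynomial size.

**YES case.** Let

$$H=\{(b,s,i):\ b\notin W'\ \text{ or }\ i\in s_{\Lambda(b)}\}.$$

A constraint with some b_j ∉ W′ meets H. Every other constraint meets H by (4), applied with ℓ = Λ(a). Under ν₂, the two-element sets have total probability at most 3/(2ω), and ⊤ has probability at most 2η. So H costs at most 3/(2ω) + 4η + 2ζ ≤ 3/(2ω) + 6η.

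**NO case.** Suppose that a feasible H costs less than 2 − 6η. Then the triples not contained in H have total weight more than 3η. Hence, for some fixed i, the functions

$$f_b(s)=\mathbf 1[(b,s,i)\notin H]$$

have mean at least η, taken over uniform b ∈ W and s ∼ ν₂^R. We derive a labeling that contradicts the NO case.

*Step 1: smoothing.* Let h_b(s) be the expected value of f_b at the string obtained by raising s. We regard h_b as a function under ν₁^R. It has the same mean as f_b has under ν₂^R. We claim that

$$\sum_{\ell}\mathrm{Inf}_\ell(h_b)\le1/\eta. \tag{5}$$

In one coordinate, raising acts by the operator Nφ = (1−η)φ + ηφ(⊤) from L²(ν₂) to L²(ν₁). This operator preserves constants and means. Since ν₂ ≥ (1−η)ν₁,

$$\mathrm{Var}_{\nu_1}(N\varphi)=(1-\eta)^2\,\mathrm{Var}_{\nu_1}(\varphi)\le(1-\eta)\,\mathrm{Var}_{\nu_2}(\varphi).$$

Taking tensor products, the Efron–Stein components satisfy $\|(h_b)_I\|^2\le(1-\eta)^{|I|}\|(f_b)_I\|^2$ for every I ⊆ [R]. The left side of (5) equals $\sum_I|I|\,\|(h_b)_I\|^2$. Now (5) follows from $k(1-\eta)^k\le1/\eta$ and ‖f_b‖ ≤ 1.

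*Step 2: a test distribution.* Define μ on Σ^ω as follows. Choose a position uniformly at random. Draw its symbol from ν₀ conditioned on containing i. Draw the other symbols independently from ν₀ conditioned on not containing i. Then raise all symbols independently.

Every marginal of μ is ν₁, and every tuple in its support has a symbol containing i. The support is connected, because symbols can be changed to ⊤ one at a time without leaving it.

Let τ be given by Fact D for δ = η/2. By symmetry it does not depend on i, so it depends only on ω and η.

*Step 3: influential coordinates.* For an edge e and a string s, define the string e(s) by $e(s)_{\pi_e(\ell)}=s_\ell$. For a ∈ A put

$$g_a(s)=\mathbb E_{e=ab}\ h_b(e(s)),$$

where e is a uniformly random edge at a.

Let $(s^1,\dots,s^\omega)$ be in the support of μ^R, and let $e_1,\dots,e_\omega$ be edges at a. The strings $e_j(s^j)$ satisfy (4), and they still do after any raising. Since H is feasible, the corresponding product of values of the functions $f_{b_j}$ is zero. Averaging over independent edges and raisings gives $\prod_j g_a(s^j)=0$.

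Choose a with probability proportional to its degree. The expected mean of g_a is at least η. So with probability at least η/2, the mean of g_a is at least η/2. For each such a, Fact D gives a coordinate Λ(a) whose influence on g_a exceeds τ.

Influences are convex and at most 1. Therefore at least a τ/2 fraction of the edges e = ab at such a vertex a satisfy

$$\mathrm{Inf}_{\pi_e(\Lambda(a))}(h_b)\ge\tau/2 .$$

*Step 4: the labeling.* Give each b ∈ W a uniformly random label among the coordinates with influence at least τ/2 on h_b. By (5), there are at most 2/(ητ) of them. Label all remaining vertices arbitrarily. The expected fraction of satisfied edges is at least

$$\frac\eta2\cdot\frac\tau2\cdot\frac{\eta\tau}2=\frac{\eta^2\tau^2}{8}.$$

Choosing ζ < η²τ²/8 gives a contradiction. This proves Proposition 7, and with it Theorem 2(b). ∎

## 6. Proof of Theorem 4

Arkin et al. [A+] start from a minimum cover by runs, form cycles by a matching, and lose a factor 3/2 when they merge the cycles. We avoid this loss by forcing all boundary runs into the cover. Convex corners then pay for connectivity, and parity is corrected as in Christofides' algorithm.

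An *end pixel* of a run is its first or last pixel. A *boundary run* is a run that contains an end pixel of a perpendicular run. Let ∂ be the set of boundary runs.

**Lemma 8.** The induced subgraph B[∂] is connected.

*Proof.* Let s ∉ ∂ be a horizontal run. Every pixel of s has a pixel above it. These pixels lie in a single run s′, and every vertical run that meets s also meets s′. Continuing upwards, we reach a boundary run s\* that is adjacent in B to all neighbours of s. Vertical runs are treated symmetrically.

Take a walk in B between two boundary runs. Replace its non-boundary vertices s by s\*, one at a time. It remains a walk throughout, and in the end it lies in B[∂]. ∎

**The algorithm.**

1. Compute a minimum vertex cover S of B subject to S ⊇ ∂. This is a minimum vertex cover problem in the bipartite graph B − ∂.
2. Let F be the set of end pixels of the runs in S, without multiplicities. Each such pixel joins a run of S to a boundary run, so (S,F) is a subgraph of B. Let k be its number of components.
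3. Add a set F′ of k−1 edges of B[∂] that makes this subgraph connected. This is possible by Lemma 8, because every component contains a boundary run.
4. Let Q be the set of odd-degree vertices of F ∪ F′. Compute a minimum edge set J of B whose odd-degree vertices are exactly Q. Such a minimum *Q-join* can be found in polynomial time [Sc, Chapter 29].
5. Apply Lemma 5(b) to the multiset T = F + F′ + J.

The multiset T is even and connected, and it contains the end pixels of every run in S. Every pixel lies on a run in S. In particular, T has at least two distinct pixels, and the output is a tour of cost at most |F| + (k−1) + |J|.

Let OPT = tour(G). By Lemma 5(a), an optimal tour gives a closed walk Ω of length OPT in B. We prove three bounds.

**(i) |S| ≤ OPT.** The tour moves along a run through each pixel, so the vertices of Ω form a vertex cover of B. Now let s ∈ ∂, and let p ∈ s be an end pixel of the perpendicular run. When the tour visits p, it either turns or goes straight, and it can go straight only along s. In both cases Ω visits s. So the vertex set of Ω is feasible in Step 1, and it has at most OPT elements.

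**(ii) |F| ≤ 2|S| − k.** Each run of S contributes at most two end pixels. It suffices to find, in every component of (S,F), a pixel that is contributed by both of its runs.

Among the topmost pixels of F in the component, let p be the rightmost. Both runs through p belong to the component, and so do their end pixels. Hence p is the top end of its vertical run and the right end of its horizontal run.

**(iii) |J| ≤ OPT/2.** We first show that Q ⊆ ∂. Let s ∈ S∖∂. If s were a single pixel, its only neighbour in B would be a boundary run, and s could be removed from S. So s has two distinct end pixels. No perpendicular run ends on s, and no edge of F′ is incident with s. Thus s has degree exactly 2 in F ∪ F′.

By the proof of (i), Ω therefore visits every vertex of Q. If Q is empty, so is J. Otherwise, mark one visit to each vertex of Q. The marks cut Ω into an even number of pieces. Each of the two alternating classes of pieces, reduced modulo 2, is a Q-join. One of these has at most OPT/2 edges.

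Combining the three bounds, the tour costs at most

$$(2|S|-k)+(k-1)+\tfrac12\mathrm{OPT}\ \le\ \tfrac52\,\mathrm{OPT}-1.\qquad∎$$

## References

[A+] E. M. Arkin, M. A. Bender, E. D. Demaine, S. P. Fekete, J. S. B. Mitchell, S. Sethia. Optimal covering tours with turn costs. *SIAM J. Comput.* 35 (2005), 531–566. Preliminary version in SODA 2001.

[C] N. Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Technical report, Carnegie Mellon University, 1976.

[FK] S. P. Fekete, D. Krupke. Covering tours and cycle covers with turn costs: hardness and approximation. arXiv:1808.04417.

[KLS] M. Karpinski, M. Lampis, R. Schmied. New inapproximability bounds for TSP. *J. Comput. Syst. Sci.* 81 (2015). Theorem numbering as in arXiv:1303.6437.

[KMTV] A. Kumar, R. Manokaran, M. Tulsiani, N. K. Vishnoi. On LP-based approximability for strict CSPs. SODA 2011.

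[KR] S. Khot, O. Regev. Vertex cover might be hard to approximate to within 2−ε. *J. Comput. Syst. Sci.* 74 (2008).

[M] E. Mossel. Gaussian bounds for noise correlation of functions. *Geom. Funct. Anal.* 19 (2010). arXiv:math/0703683.

[O] OpenAI. The Unique Games Theorem. Preprint, September 2026, github.com/openai/math.

[Sc] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency.* Springer, 2003.

[Se] P. D. Seymour. Sums of circuits. In *Graph Theory and Related Topics*, Academic Press, 1979.

[SWZ] F. Schalekamp, D. P. Williamson, A. van Zuylen. 2-matchings, the traveling salesman problem, and the subtour LP: a proof of the Boyd–Carr conjecture. *Math. Oper. Res.* 39 (2014).
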